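\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand\bfP{\mathbf P}
\newcommand\bfC{\mathbf C}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\cJ{\mathcal J}
\newcommand\Si{\Sigma}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Sextics of torus type]{A short proof of the classification of sextics of torus type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Torus type, cubic surface, perturbation of singularities}
\subjclass[2020]{14H50, 14H20, 32S05}

\begin{abstract}
Oka and Pho showed that 121 configurations of singularities occur on
irreducible non-tame sextics of torus type, and 164 if the tame sextics
are included. We give a proof that can be checked by hand. It uses no
K3 surfaces and no earlier classification of sextics. A normal form for
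the associated cubic surface reduces both existence and non-existence to
statements about polynomials in one variable.
\end{abstract}

\maketitle

\section{Introduction}
A plane sextic is of {\em torus type} if it has an equation
\begin{equation}\label{torus}
C:\quad f=f_2^3+f_3^2=0,
\end{equation}
where $f_2,f_3$ are complex ternary forms of degrees 2 and 3. The
decomposition is regarded as part of the data. Put $C_i=\{f_i=0\}$. The
points of $C_2\cap C_3$ are singular on $C$ and are called {\em inner}.
The other singular points are {\em outer}, and $C$ is {\em tame} if there
are none. The {\em configuration} of $C$ consists of the list of
topological types of its inner points and the list of those of its outer
points.

Pho \cite{Pho} found the 43 configurations of irreducible tame sextics,
and Oka and Pho \cite{OP} found the 121 non-tame ones. The proof in
\cite{OP} starts from Pho's list and forms 145 candidates. It discards 24
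of them by means of dual curves, a bound from the theory of K3 surfaces,
Yang's computer-aided table \cite{Yang} and a direct computation. It
obtains the others from 21 maximal configurations, whose equations are
found by elimination. For simple singularities, the answer can also be
read off from the much finer deformation classification of Degtyarev and
Akyol \cite{D1,AD}, which rests on periods of K3 surfaces and the
arithmetic of lattices.

Here we obtain all 164 configurations directly (Theorem \ref{main}).
Beyond standard facts on plane curves, we quote the list of singular
cubic surfaces and the description of the versal deformation of a simple
singularity by its root system. The main tool is the normal form of Lemmas
\ref{normal} and \ref{cuspidal}, which I have not found in the literature.
It rules out the delicate cases in a few lines. It also produces most of
the maximal curves from polynomials such as $(s-1)^4$ and $(s-1)^5(s+5)$.
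The results of \cite{OP} on moduli spaces are not treated.

Several ingredients are borrowed. The cubic surface is classical, and its
projection from a double point is the method of \cite{BW}. The types of
inner points in Lemma \ref{local} are in \cite{Pho,D1}. The reduction to
maximal configurations and the use of the dual curve come from \cite{OP}.
Proposition \ref{versal} is known: the link between versality and
symmetry is due to du Plessis and Wall \cite{dPW}, and the vector bundle
in the proof is the one studied in \cite{Sernesi}. Proposition
\ref{perturb} follows from results of Degtyarev \cite{D3,D4}; we prove it
by a dimension count. The curve $\Psi=0$ of \S\ref{triple} is his trigonal
model \cite{D2}.

In \S2 we relate the singularities of $C$ to those of the cubic surface
and set up the normal form. In \S3 we state the classification and prove
the restrictions on simple singularities. In \S4 we reduce their existence
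to nineteen curves, and in \S5 we construct these curves. Non-simple
singularities are classified in \S6, which ends with the tables.

\section{Singularities and the cubic surface}
\subsection{Local types}
We assume that $f_2$ and $f_3$ are coprime, as they are whenever $C$ is
reduced. At an inner point, $\iota$ denotes the intersection number of
$C_2$ and $C_3$, so that $\sum\iota=6$. We call $C$ {\em simple} if it is
reduced and has only simple (ADE) singularities. Recall that a germ in
$(x,y)^4$ or in $(x^2,y)^3$ is not simple.

Up to a constant, $f$ is the discriminant in $\zeta$ of the equation of the
cubic surface
\[
X:\quad F=\zeta^3+3f_2\zeta+2f_3=0 .
\]
So the projection $X\to\bfP^2$ is \'etale over $\bfP^2\setminus C$.

\begin{Lemma}\label{local}
The outer points of $C$ correspond bijectively to the singular points of
$X$ not lying over $C_2$, and at such a point $X$ has a local equation
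$\eta^2=f$. Over an inner point $P$ there is one point $\tilde P\in X$, and
the following hold.
\begin{enumerate}
\item If $C_3$ is smooth at $P$, then $P$ is an $A_{3\iota-1}$ and
$\tilde P$ is smooth.
\item If $C_3$ is singular at $P$ and $\iota=2$, then $P$ is an $E_6$ and
$\tilde P$ is an $A_1$.
\item If $C_3$ is singular at $P$ and $\iota\ge3$, then $P$ is not simple.
\end{enumerate}
\end{Lemma}

\begin{proof}
Over a point of $C\setminus C_2$ the polynomial $F$ has one simple and one
double root. Splitting off the simple root and completing the square gives
the first assertion.

In case (1), choose local coordinates with $f_3=y$ and write
$f_2=h(x)+yg(x,y)$, where $h$ has order $\iota$. Then
$f=\eps y^2+3h^2gy+h^3=\eps Y^2+\eps'h^3$, where $\eps,\eps'$ are units and
$Y=y+3h^2g/2\eps$. In case (2), take $f_2=y$ and $f_3=x^2+\cdots$. For the
weights $(3,4)$ the principal part of $f$ is $y^3+x^4$, and the quadratic
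part of $F$ is nondegenerate. In case (3), either $C_2$ is singular at $P$
and $f\in(x,y)^4$, or we can take $f_2=y$. Then $f_3\in(x^3,xy,y^2)$ and
$f\in(x^2,y)^3$.
\end{proof}

By the classification of cubic surfaces \cite{BW}, a singular cubic
surface with isolated singularities is either a cone or has one of the
twenty configurations
\begin{equation}\label{cubics}
\begin{gathered}
A_1,\ 2A_1,\ 3A_1,\ 4A_1,\ A_2,\ A_2+A_1,\ A_2+2A_1,\ 2A_2,\ 2A_2+A_1,\ 3A_2,\\
A_3,\ A_3+A_1,\ A_3+2A_1,\ A_4,\ A_4+A_1,\ A_5,\ A_5+A_1,\ D_4,\ D_5,\ E_6 .
\end{gathered}
\end{equation}

Suppose that all inner points are simple. Every component of $C$ meets
$C_2$, so $C$ is reduced. By Lemma \ref{local}, the singularities of $X$
are isolated double points. Hence $X$ is not a cone, and $C$ is simple. Let
$n$ be the number of inner points, $e$ the number of inner $E_6$'s, and
$\Si$ the configuration of the outer points. Then $X$ has the configuration
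$\Si+eA_1$, and the total Milnor numbers satisfy
\begin{equation}\label{mu}
\mu(C)=18-(n-e)+\mu(\Si)=18-n+\mu(X).
\end{equation}

\subsection{A normal form}
Let $l,k,u$ be binary forms in $x,y$ of degrees $1,2,3$, and put
$v=u+3lk+l^3$. In the plane with coordinates $(x:y:s)$, define $C$ by
\begin{equation}\label{nf}
f_2=k-s^2-ls,\qquad 2f_3=s^3-u+3sf_2 .
\end{equation}
With $z=\zeta+s$, the equation of $X$ becomes
\begin{equation}\label{surface}
F=z^3-3sz(z+l)+3kz-u .
\end{equation}
The substitution $(z,s,l,u,v)\mapsto(z+l,s+l,-l,v,u)$ preserves $f_2$ and
$f_3$, so $u$ and $v$ play symmetric roles. The point $P=(0:0:1)$ is an
outer singularity. We call $(l,k,u)$ {\em regular} if $uv\ne0$ and $k$
vanishes neither at a common root of $l$ and $u$ nor at a triple root of
$u$ or $v$. The form $l$ is allowed to be zero.

\begin{Lemma}\label{normal}
For a regular triple, $C$ is simple and its singularities are as follows.
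\begin{enumerate}
\item The inner points, with their multiplicities $\iota$, are the
solutions of
\begin{equation}\label{inner}
s^2+ls=k,\qquad s^3=u .
\end{equation}
\item Each root of $u$ of multiplicity $m\ge2$ at which $l\neq0$ gives an
$A_{m-1}$ on $X$, and so does each such root of $v$. These are all the
singular points of $X$ except the one over $P$. The point of $C$ below is
outer if $k\ne0$ at the root, and is an inner $E_6$ otherwise.
\item If $l\ne0$, then $P$ is an $A_{j+2}$, where $l^j$ is the highest
power of $l$ dividing one of $u,v$. If $l=0$, then $P$ is a $D_4$, $D_5$ or
$E_6$ according as $u$ has three, two or one distinct roots.
\end{enumerate}
Conversely, every simple sextic with an outer $A_2$ comes from a regular
triple, with $P$ the given cusp.
\end{Lemma}

\begin{proof}
(1) Equations (\ref{inner}) generate the ideal $(f_2,f_3)$. The cubic
$s^3=u$ is irreducible unless $u$ is a cube. In that case it consists of
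three lines, whose common point is off the conic by regularity. So
$f_2$ and $f_3$ are coprime.

(2) Since $F_s=-3z(z+l)$, we may assume by symmetry that the singular
point lies on $z=0$. Write $F=zW-u$ with $W=z^2-3s(z+l)+3k$. A point with
$z=0$ and $(x,y)\ne(0,0)$ is singular exactly when $k=ls$ and $(x:y)$ is a
multiple root of $u$. Then $l\ne0$ there, because $l,k,u$ have no common
root. So $W$ can replace $s$ as a local coordinate, and the point is an
$A_{m-1}$. At this point $f_2=-s^2$, which vanishes exactly when $k=0$. In
that case $m=2$ by regularity. The ratio $x:y$ is then a local parameter on
the conic, so $s^3-u$ has order $\iota=2$ on it. By Lemma \ref{local} all
inner points are simple, and hence $C$ is simple.

(3) In the chart $s=1$, put $r=\sqrt{1+l-k}$ with $r(P)=1$. Then
$f=(f_3-r^3)(f_3+r^3)$. The first factor is a unit, and twice the second is
$(r-1)^2(2r+1)-u$. So the germ of $C$ at $P$ is
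\begin{equation}\label{germ}
\eps\,(l-k)^2-u=0,\qquad \eps(P)=3/4 .
\end{equation}
If $l=0$, then $k$ and $u$ are coprime. The principal part is a reduced
cubic form, $x^2y+y^4$ or $x^3+y^4$ in suitable coordinates.

If $l\neq0$, take $l=x$ and assume by symmetry that $x^j$ divides $u$. For
$j=0$ we have a cusp. For $j\ge1$ the coefficient $k_2$ of $y^2$ in $k$ is
nonzero. For $j=1$, the coefficients $u_2$ and $v_2=u_2+3k_2$ of $xy^2$ in
$u$ and $v$ are nonzero. The principal part
$\frac34(x-k_2y^2)^2-u_2xy^2$ has discriminant $u_2v_2$, so $P$ is an
$A_3$. For $j\ge2$, in the coordinates $\xi=x-k$ and $y$, the principal
part is $\frac34\xi^2-cy^{j+3}$ with $c\neq0$.

For the converse, put the cusp at $P=(0:0:1)$ and choose
$z=\zeta+\mathrm{const}\cdot s$ vanishing at the singular point of $X$ over
it. Then $F=-3sQ(x,y,z)+K(x,y,z)$ with $K$ monic in $z$. The root $z=0$ over
$P$ is only double, so after scaling $s$ the quadratic form $Q$ is monic in
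$z$ too. It is degenerate, as the point is not an $A_1$. By adding a linear
form in $x,y$ to $z$ we obtain $Q=z(z+l)$, and by adding one to $s$ we
remove the $z^2$ term of $K$. This gives (\ref{surface}), and completing
the cube gives (\ref{nf}). Since (\ref{germ}) is an $A_2$, we have $l\ne0$
and $l\nmid u$, hence $l\nmid v$. If $k$ vanished at a triple root of $u$
or $v$, the proof of (2) would give an $A_2$ of $X$ over an inner point.
Lemma \ref{local} excludes this.
\end{proof}

\subsection{The cuspidal case}\label{cusp}
If $u$ has a double root and a simple root, we may take $u=x^2y$. Away from
its cusp $(0:1:0)$, the cubic $s^3=u$ is parametrized by $(1:s^3:s)$. The
first equation of (\ref{inner}) becomes $s^2+s\,l(1,s^3)-k(1,s^3)=0$. Up to
a constant factor, its left side is an {\em arbitrary} polynomial
\[
G=g_6s^6+g_4s^4+g_3s^3+g_2s^2+g_1s+g_0,\qquad g_2\ne0,
\]
without $s^5$ term. The forms $l$ and $k$ are recovered by
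\[
g_2\,l=g_1x+g_4y,\qquad -g_2\,k=g_0x^2+g_3xy+g_6y^2 .
\]
Put $H=g_2(s+l)=g_4s^3+g_2s+g_1$.

\begin{Lemma}\label{cuspidal}
Suppose that $\deg G$ is $4$ or $6$, that $g_0\ne0$, and that $H\neq0$ at
every root of $G$ of multiplicity at least $3$. Then the triple is regular,
and the following hold.
\begin{enumerate}
\item The inner points are the roots of $G$, with their multiplicities,
together with an $E_6$ at the cusp if $\deg G=4$. A double root of $G$ at
which $H=0$ is an $E_6$.
\item If $g_4\ne0$, the double root of $u$ gives an $A_1$ on $X$. The point
$P$ is then an $A_2$ if $g_1\ne0$, and an $A_m$ with $m\ge3$ if $g_1=0$.
\item If $g_4=0$, then $P$ is an $A_4$ if $g_1\ne0$, and a $D_5$ if
$g_1=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The conditions on $\deg G$ and $g_0$ show that $l,k,u$ have no common root.
At a common root of $k$ and $v$ we therefore have $u=-l^3\ne0$, and $s=-l$
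is a common root of $G$ and $H$. Conversely, $k=v=0$ at a common root of
$G$ and $H$. There the identity
\[
v(1,s^3)=(H/g_2)^3-3l\,G/g_2
\]
shows that $v$ has order $2$, respectively at least $3$, exactly when $G$
does. Thus the triple is regular, and the rest is read off from Lemma
\ref{normal}.
\end{proof}

\section{Configurations of irreducible sextics}
\subsection{Admissible configurations}
We record the inner points of a simple sextic by a word $\la$, writing the
digit $\iota$ for $A_{3\iota-1}$ and the letter $E$ for $E_6$. For example,
$[E31;A_3]$ has inner points $E_6,A_8,A_2$ and an outer $A_3$. There are
nineteen words. We sort them by the number $o$ of odd digits:
\[
\begin{array}{ll}
o=6:&111111;\\
o=4:&21111,\ 3111,\ E1111;\\
o=2:&2211,\ 321,\ 411,\ E211,\ 33,\ 51,\ E31,\ EE11;\\
o=0:&222,\ 42,\ 6,\ E22,\ E4,\ EE2,\ EEE.
\end{array}
\]
We identify $\Si$ with its Dynkin graph, and write $\delta(\Si)$ for the
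sum of the $\delta$-invariants of its points. Call $[\la;\Si]$
{\em admissible} if
\begin{enumerate}
\item[(a)] $\Si+eA_1$ is empty or appears in (\ref{cubics});
\item[(b)] $\mu(\Si)\le n-e+1$ and $\delta(\Si)\le1+o/2$;
\item[(c)] no digit of $\la$ exceeds 2 if $2A_2$ is an induced subgraph of
$\Si$;
\item[(d)] it is neither $[33;A_2+A_1]$ nor $[21111;3A_2]$.
\end{enumerate}
All nineteen words are admissible with $\Si=\emptyset$. For
$\delta(\Si)=1,2,3,4$, the second inequality in (b) leaves the first
$19,12,4,1$ words of the list. Applying the remaining conditions to these
words gives the 115 pairs of Table 1 in \S\ref{tables}.

\subsection{The classification}
\begin{Theorem}[Oka--Pho \cite{OP}; Pho \cite{Pho} in the tame case]\label{main}
The configurations of irreducible sextics of torus type are exactly
\begin{enumerate}
\item the admissible configurations, of which $19$ are tame and $115$ are
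not;
\item the configurations of Table $2$, which contain a non-simple point,
and of which $24$ are tame and $6$ are not.
\end{enumerate}
Thus there are $121$ non-tame configurations and $164$ in all. The non-tame
ones are the rows of Tables $1$--$5$ of \cite{OP} that are not marked `No'.
\end{Theorem}

Our tables give the row numbers used in \cite{OP}. The 24 rows marked `No'
there are excluded as follows.
\begin{center}
\begin{tabular}{l|l}
reason&rows of \cite{OP}\\ \hline
(a)&14, 16, 17, 18, 38, 39, 48, 85, 86\\
(b)&79, 111, 114, 129, 132, 140, 143\\
(c)&76, 84, 89, 107, 121\\
(d)&131\\
not in Table 2&93, 125
\end{tabular}
\end{center}

\subsection{Proof that admissibility is necessary}
Let $C$ be irreducible and simple. We use the two propositions of \S4,
whose proofs depend only on Lemma \ref{local}.

Condition (a) was proved in \S2.1. The first inequality in (b) is
$\mu(C)\le19$, by (\ref{mu}), and holds by Proposition \ref{versal}. The
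$\delta$-invariants of the inner points add up to $9-o/2$, so the second
inequality says that the genus is non-negative.

For (c), Proposition \ref{perturb} lets us assume that $\Si=2A_2$. Take the
normal form at one outer cusp. The other one comes from a triple root, say
of $u$. The cubic in (\ref{inner}) is then a union of three distinct lines
through a point off the conic. Hence $\iota\le2$ at every inner point.

Suppose that $C$ has the configuration $[33;A_2+A_1]$, and take the normal
form at the $A_2$. The node comes from a double root, say of $u$, at which
$k\ne0$. So we are in \S\ref{cusp} with $\deg G=6$. The polynomial $G$ has
two triple roots and no $s^5$ term, so it is even. Hence $g_1=0$, and $l$
vanishes at the root $y=0$ of $u$. Then $P$ is not an $A_2$, a
contradiction.

Finally, a curve with the configuration $[21111;3A_2]$ would be rational of
class $30-7\cdot3-6=3$. But the dual of a rational cubic has degree at
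most 4. \qed

\section{Perturbations}
\subsection{Versality}
\begin{Proposition}\label{versal}
Let $C=\{f=0\}$ be a simple sextic, possibly reducible. Then $\mu(C)\le19$,
and the sextic forms surject onto the direct sum of the Tjurina algebras of
the singular points.
\end{Proposition}

\begin{proof}
We first show that the stabilizer of $f$ in $\mathrm{GL}(3,\bfC)$ is
finite. Give local coordinates $x,y$ at any point weights $0\le a\le b$,
with $b>0$. Then the germ of $f$ has a monomial of weight less than
$2(a+b)$. Otherwise it would lie in $(y^2)$ if $a=0$, in $(x^2,y)^3$ if
$0<2a\le b$, and in $(x,y)^4$ if $b<2a$.

An infinite stabilizer contains a copy of $\bfC$ or of $\bfC^*$. In the
first case the generator is $y\partial_z$ or $y\partial_x+2x\partial_z$ in
suitable coordinates. So $f$ is a polynomial in $x,y$ or in $y,x^2-yz$. In
the chart $z=1$ with weights $(1,2)$, all its monomials have weight at
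least 6, which is impossible. In the second case let $p\le q\le r$ be the
weights of $x,y,z$; they are not all equal. After inverting the parameter if
necessary, $p+q+r\le0$. In the chart $x=1$ with weights $a=q-p$ and
$b=r-p$, all monomials of $f$ have weight $-6p\ge2(a+b)$. This is again
impossible.

The partial derivatives of $f$ generate the sheaf $\cJ$ of Tjurina ideals.
Its colength is $\mu(C)$, since simple singularities are quasihomogeneous.
We get an exact sequence
\[
0\to\cE\to\cO(1)^{3}\to\cJ(6)\to0 .
\]
The sheaf $\cE$ is reflexive, hence a vector bundle of rank 2, and its
determinant is the canonical bundle $\cO(-3)$. Serre duality gives
$h^2(\cE)=h^0(\cE)$. This is zero, because $H^0(\cE)$ is the Lie algebra of
the stabilizer. Therefore $H^1(\cJ(6))=0$, which gives the surjectivity.
Also $h^0(\cJ(6))\ge9$, so $\mu(C)=28-h^0(\cJ(6))\le19$.
\end{proof}

\subsection{Perturbations of torus type}
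Let a simple singularity have root system $R$, Cartan space $\mathfrak h$
and Weyl group $W$. By the theorem of Brieskorn and Grothendieck (see
\cite{Slodowy}), the base of its miniversal deformation is $\mathfrak h/W$.
The singularities of the fibre over the class of $\xi\in\mathfrak h$ are the
components of $R_\xi=\{\alpha\in R:\alpha(\xi)=0\}$. In particular, every
induced subgraph of the Dynkin graph occurs arbitrarily close to the origin.

\begin{Proposition}\label{perturb}
The set of configurations of irreducible simple sextics of torus type is
closed under the following moves:
\begin{enumerate}
\item split a digit into two positive summands, or replace $E$ by $2$;
\item replace $E$ by $11$ and add an $A_1$ to $\Si$;
\item replace $\Si$ by an induced subgraph.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $B_P$ be the miniversal base at a singular point $P$ of $C$. By
Proposition \ref{versal}, the classifying map
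$\Phi:(\bfC^{28},f)\to\prod B_P$ from the space of sextic forms is a
submersion. For $P$ outer, put $Z_P=B_P$. For $P$ inner, let $Z_P$ consist
of the classes of those $\xi$ for which $R_\xi$ contains a subsystem
$\iota A_2$. Such subsystems form one $W$-orbit. For $A_{3\iota-1}$ they
correspond to the partitions of $3\iota$ letters into triples; for
$2A_2\subset E_6$ see \cite{Dynkin}. So $Z_P$ is the image of one linear
subspace of codimension $2\iota$. Hence $Z=\Phi^{-1}(\prod Z_P)$ is an
irreducible germ of dimension $28-12=16$.

The pairs $(f_2,f_3)$ also form a space of dimension 16. The map
$(f_2,f_3)\mapsto f_2^3+f_3^2$ is an immersion at our pair. Indeed,
$3f_2^2\dot f_2+2f_3\dot f_3=0$ implies that $f_2^2$ divides the cubic
$\dot f_3$, so $\dot f_3=\dot f_2=0$. For a nearby pair, the multiplicities
$\iota'$ of the inner points near $P$ add up to $\iota$. By Lemma
\ref{local}, the root system of each of these points contains $\iota'A_2$.
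So the image of the map lies in $Z$, and it equals $Z$ because the
dimensions agree.

The induced subgraphs $A_{3i-1}+A_{3j-1}$ of $A_{3(i+j)-1}$, and $A_5$ and
$2A_2+A_1$ of $E_6$, occur in $Z_P$. Thus each move is realized by a nearby
pair. The multiplicities near an inner point must add up to $\iota$, so all
the new points there are inner except the $A_1$. Points near an outer point
stay outer, and irreducibility is an open condition.
\end{proof}

It now suffices to construct the nineteen starred entries of Table 1.
Indeed, move (2) applied to $[EE11;A_3]$, $[E31;A_3]$ and $[E1111;A_5]$
gives the entries with $\Si=A_3+A_1$ and $\Si=A_5+A_1$. The other unstarred
entries, and the tame configurations, follow by moves (1) and (3), using
\begin{gather*}
A_2\to A_1\to\emptyset,\qquad A_3\to2A_1,\qquad A_4\to A_2+A_1,\\
A_5\to A_3+A_1,\qquad D_5\to D_4,\qquad E_6\to2A_2+A_1 .
\end{gather*}

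\section{Equations for the nineteen configurations}
By (\ref{mu}) and Proposition \ref{versal}, every simple sextic of torus
type satisfies
\[
\mu(X)\le n+1 .
\]
All starred configurations except $[111111;3A_2]$ attain this bound. For
them it is enough to exhibit the required singular points of $X$ and the
required multiple solutions of $f_2=f_3=0$. Any further or worse singular
point of $X$, and any further coincidence of inner points, would violate
the bound. Irreducibility is checked in \S\ref{irred}.

\subsection{Eleven curves with $u=x^2y$}
Apply Lemma \ref{cuspidal} to the following polynomials. In the first three
families, $s=1$ is the only root of multiplicity at least 3, and
$H(1)\neq0$. In the last two, $s=1$ is exactly a double root and $H(1)=0$;
the fourth family has no triple root, and in the fifth $H$ has no other
zero. So the hypotheses hold. We write $\varphi=(1+\sqrt5)/2$.
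\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}\hline
$G$ and $H$&parameter&configuration\\ \hline
$G=(s-1)^5(s+5)$&&$[51;A_2+A_1]$\\
$H=-15s^3-45s+24$&&\\ \hline
$G=(s-1)^3(s+1-\rho)$&$\rho=2$&$[E4;A_2]$\\
$H=s^3+3\rho s+2-3\rho$&$\rho=2/3$&$[E31;A_3]$\\
&$\rho^3=4$&$[E31;A_2+A_1]$\\ \hline
$G=(s-1)^3(s^3+3s^2+6s+c)$&$c=-10$&$[411;A_4]$\\
$H=(15-3c)s+3c-6$&$c=4-2i$&$[321;A_4]$\\
&$c=2$&$[3111;D_5]$\\
&$c=-7$&$[3111;A_4+A_1]$\\ \hline
$G=(s-1)^2(s^2+as+2-a)$&$a=4/3$&$[EE11;A_3]$\\
$H=s^3+(3-3a)s+3a-4$&$a^2=4(2-a)$&$[EE2;A_2]$\\ \hline
$G=(s-1)^3-b(s^3-1)^2$&$b=1/(4\varphi^5)$&$[E211;A_4]$\\
$H=3-3s$&&\\ \hline
\end{tabular}
\end{center}
Each parameter value has one of three effects.

The values $\rho=2/3$, $c=2$ and $a=4/3$ make $g_1=0$.

Five values make roots of $G$ coincide. For $\rho=2$ and $c=-10$ the root
$s=1$ is quadruple. For $c=4-2i$ the cubic factor is $(s+1-i)^2(s+1+2i)$.
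For $a^2=4(2-a)$ the quadratic factor is a square. In the last family
$G(\varphi)=G'(\varphi)=0$, because $\varphi-1=1/\varphi$ and
$\varphi^3-1=2\varphi$.

The remaining two values give $v$ a multiple root at which $l\ne0$, and so
give $X$ one more singular point. For $c=-7$ we have $l=-3x/4$ and
$64v=x(2y-x)^2$. In the second family, putting $x=1$ and $y=3t-2$, we find
\[
\rho^3v=t^3+3\rho\,t(t-1)+3\rho^2(t-1)^2 .
\]
The discriminant of this cubic is $27\rho^3(4-\rho^3)$, which vanishes for
$\rho^3=4$. Here $l\nmid v$, because $l\nmid u$.

An $A_1$ of $X$ can lie over an inner point only if $\iota=2$ there. So the
three nodes listed as outer are indeed outer.

\subsection{Four curves with $u$ a cube}
The cubic in (\ref{inner}) is now a union of three lines. Let $\omega$ be a
primitive cube root of unity and put $\nu=(\omega^2-1)/4$. Apply Lemma
\ref{normal} to the following regular triples.
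\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|l|}\hline
$l$&$k$&$u$&$v$&configuration\\ \hline
$0$&$x^2+y^2$&$x^3$&$x^3$&$[21111;E_6]$\\
$x$&$y^2$&$-x^3$&$3xy^2$&$[E1111;A_5]$\\
$x$&$y(x+y)+\nu(x+y)^2$&$y^3$&$(x+y)^2(x+y+3\nu x)$&$[E211;2A_2]$\\
$x$&$-x^2/3$&$y^3$&$y^3$&$[111111;3A_2]$\\ \hline
\end{tabular}
\end{center}
In the first row the conic is tangent to the line $s=x$. In the second and
third rows $k$ vanishes at the double root of $v$, which gives the inner
$E_6$. In the third row the conic is also tangent to the line $s=\omega y$,
on which $f_2=\nu\,(x+(1+2\omega)y)^2$. In the last row, (\ref{inner})
reads $s^2+xs+x^2/3=0$, $s^3=y^3$, and has six distinct solutions.

\subsection{The last four curves}
We write binary forms in the chart $x=1$.

\smallskip\noindent
{\em The configurations $[33;A_3]$ and $[51;A_3]$.} Consider the identities
\begin{align*}
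(s^2+2)^3&=(s^3+3s)^2-(-3s^2-8),\\
s^5(s+4)&=(s^3+2s^2-2s+4)^2-(20s^2-16s+16).
\end{align*}
Each right side has the form $c^2-d$, with $c$ a monic cubic and $d$ a
quadratic. At the root $s_1$ of $d'$, the value $c'(s_1)$ is $3$ or $2/25$.
Translate $s$ so that $3s_1^2=c'(s_1)$. Then $c-s^3$ has degree at most 2
and its derivative vanishes at $s_1$. So
\[
c=s^3+\alpha d+\beta,\qquad d=\gamma(s^2+\kappa s)+\gamma_0,\qquad
\kappa=-2s_1\ne0,
\]
for some constants $\alpha,\beta,\gamma,\gamma_0$. Put $l=\kappa$,
$k=(y^2-\gamma_0)/\gamma$ and $u=y-\alpha y^2-\beta$. As binary forms, $u$
and $v$ are divisible by $x$ and contain the monomial $x^2y$, while
$k\ne0$ at $x=0$. So the triple is regular and $P$ is an $A_m$ with
$m\ge3$. The system (\ref{inner}) is equivalent to $y^2=d(s)$, $y=c(s)$.
Hence the inner points are the two roots of $c^2-d$, with multiplicities
$3,3$ or $5,1$.

\smallskip\noindent
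{\em The configuration $[6;A_2]$.} Take
\[
l=2,\quad k=y^2-5,\quad u=y^3-3y^2-3y+11,\quad v=y^3+3y^2-3y-11 .
\]
Then $uv-k^3=4$ and $u\ne0$ at $x=0$, so the triple is regular. A solution
of (\ref{inner}) satisfies $uv=s^3(s+l)^3=k^3$, and therefore lies on
$x=0$. So the only inner point is $(0:1:1)$. Note that the conic
$C_2:(s+1)^2=y^2-4$ is smooth.

\smallskip\noindent
{\em The configuration $[EEE;A_1]$.} In coordinates $(x:y:z)$, take
$f_2=-(xy+yz+zx)$ and $f_3=\sqrt{27}\,xyz$. The three vertices of the
triangle $C_3$ are $E_6$'s by Lemma \ref{local}. The point $(1:1:1)$ lies
on $C$, and it is singular by symmetry and Euler's relation.

\subsection{Irreducibility}\label{irred}
A reducible sextic is a union of two curves with intersection number $5$,
$8$ or $9$. Each of our nineteen curves has at most one point with more
than one branch. This point has two branches, which meet with multiplicity
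$1$, $2$, $3$ or $6$ unless it is the $A_{17}$ of $[6;A_2]$. So only this
last curve could be reducible.

It would then be a union of two cubics $c_1=0$ and $c_2=0$, smooth at the
inner point $Q$ and meeting there with multiplicity 9. Both cut out the
divisor $6Q$ on the smooth conic $C_2$. After scaling, $c_1-c_2=f_2m$ with
$m$ linear. On the branch $c_1=0$ at $Q$, the form $f_2$ has order 6, so
$m$ has order 3. The line $m=0$ would then meet $C_2$ with multiplicity at
least 3, which is impossible. This proves part (1) of Theorem \ref{main}.

\section{Non-simple singularities}
Let $C$ be irreducible and not simple. By \S2.1 it has an inner point $Q$
at which $C_3$ is singular and $\iota\ge3$. Take coordinates $(x:y:w)$ with
$Q=(0:0:1)$. Then $f_3=wh_2+h_3$, with binary forms $h_i$ of degree $i$ in
$x,y$. As in \cite{OP}, we name topological types by the equations
\[
B_{p,q}:\ y^p+x^q,\qquad C_{p,q}:\ y^p+x^q+x^2y^2,\qquad
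Sp_1:\ (y^2-x^3)^2+x^3y^3,
\]
and write $C_{3,9}^\natural$ for a $C_{3,9}$ with $\iota=4$.

\subsection{The conic is smooth at $Q$}\label{triple}
We may take $f_2=yw+p(x,y)$. The condition $\iota\ge3$ means that $y$
divides $h_2$. Thus $f_3=mf_2+h$ for binary forms $m,h$ of degrees 1 and 3,
and $f$ is obtained by putting $W=f_2$ in
\[
\Psi=W^3+(mW+h)^2 .
\]
The discriminant of $\Psi$ in $W$ is $h^3\Delta$, where $\Delta=4m^3-27h$.

On the line $y=0$ the form $f$ is a multiple of $x^6$. So $C$ meets this
line only at $Q$ unless it contains the line, and for given $m,h$ a general
$p$ avoids the latter. In the chart $y=1$, the functions $x,W$ are
coordinates and $C$ is given by $\Psi=0$. A polynomial root of $\Psi$ must
have the form $W=-q^2$ with $\deg q\le1$. Hence $\Psi$ is reducible exactly
when
\begin{equation}\label{reducible}
h=q^2(m+q)\quad\text{for a linear form $q$, possibly zero.}
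\end{equation}

To each point of the line $\bfP^1$ with coordinate $x:y$ we attach the
orders $(a,b)$ of $h$ and $\Delta$. Suppose that $m\neq0$, and work in the
chart $m=1$. Then $h$ is a polynomial, which is nonconstant because
(\ref{reducible}) fails. At infinity $a=b=3-\deg h$. At a finite point, $a$
and $b$ are its multiplicities in the fibres $h^{-1}(0)$ and
$h^{-1}(4/27)$. Both fibres contain a multiple point exactly when
$h=q^2(1+q)$ in some affine coordinate $q$, which is case
(\ref{reducible}). So one fibre is reduced, and the multiplicities in the
other are arbitrary. If $m=0$, then $a=b$ everywhere and $h$ is any form
other than a cube.

Write $a$ for a point $(a,0)$ and $a^*$ for a point $(a,a)$, and list the
numbers $b$ of the points $(0,b)$ after a bar. The patterns that occur are
exactly
\begin{equation}\label{patterns}
\begin{gathered}
111|111,\quad 111|21,\quad 111|3,\quad 21|111,\quad 3|111,\\
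1^*11|11,\quad 1^*11|2,\quad 1^*2|11,\quad 2^*1|1,\quad
1^*1^*1^*,\quad 2^*1^* .
\end{gathered}
\end{equation}

In the chart $y=1$, the inner points are given by $W=h=0$, with $\iota=a$.
By Lemma \ref{local}, such a point is an $E_6$ for $2^*$ and an $A_{3a-1}$
otherwise. The only multiple root of $\Psi$ over a root of $h$ is $W=0$.
Over a point $(0,b)$ with $b>0$, the polynomial $\Psi$ is
$(W+4m^2/9)^2(W+m^2/9)$. Near the double root $C$ is therefore
$\eta^2=\Delta$, which is an outer $A_{b-1}$ if $b\ge2$.

It remains to find the type of $Q$. Let $(a,b)$ now belong to the point
$y=0$. In the chart $w=1$, put
\[
y=x^2\eta,\qquad \tau=x\eta,\qquad W'=\eta+p(1,\tau).
\]
Then $f/x^6=W'^3+(m(1,\tau)W'+h(1,\tau))^2$. For $x=0$ this is a cubic in
$\eta$, and its roots are nonzero because $y=0$ is not a component. Near
these roots, $(x,\eta)\mapsto(\tau,W')$ is a local isomorphism taking $x=0$
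to $\tau=0$. So the differences of the three Puiseux roots $y_i(x)$ of $f$
have the same orders as the differences of the roots $W_i(\tau)$ of $\Psi$,
increased by 2. These orders determine the topological type.

If $ab=0$, at most two of the $W_i(0)$ coincide. The discriminant then
gives the orders $2,\,2,\,2+(3a+b)/2$. So $Q$ is a $C_{3,\,6+3a+b}$, or a
$B_{3,6}$ when $a=b=0$. If $a=b\in\{1,2\}$, the principal part of $\Psi$ is
$W^3+c\tau^{2a}$ with $c\ne0$. All three orders are then $2+2a/3$, and $Q$
is a $B_{3,\,6+2a}$.

Any point of $\bfP^1$ can serve as $y=0$. Choosing it in all possible ways
in (\ref{patterns}) gives the first nine rows of Table 2.

\subsection{The conic is singular at $Q$}
The form $f_2$ is not a square, since $f$ is irreducible. So we may take
$f_2=xy$, and
\[
f=x^3y^3+(wh_2+h_3)^2,\qquad h_2\ne0 .
\]
This is a quadratic in $w$ whose discriminant is not a square. It is
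therefore irreducible exactly when $h_2$ and $x^3y^3+h_3^2$ are coprime,
which holds for general $h_3$. In that case $h_2\ne0$ on $C\setminus\{Q\}$.
Since $f_w=2f_3h_2$, the curve is tame. Each of the lines $x=0$, $y=0$ on
which $h_2$ does not vanish carries one more inner point, with $\iota=1$.

In the chart $w=1$, the branches at $Q$ are tangent to the roots of $h_2$
and satisfy $h_2=-h_3\pm\sqrt{-x^3y^3}$. Along a root of $h_2$ that is not a
root of $xy$, the right side has order 3, with two distinct nonzero leading
coefficients. Such a root contributes an $A_3$ if it is simple and a
$B_{4,6}$ if it is double. If $y=0$ is a root of $h_2$, then
$h_3(1,0)\ne0$. When this root is simple, it contributes one branch
$y=cx^2+\cdots$ with characteristic exponent $7/2$, that is, an $A_6$. When
it is double, it contributes one branch with characteristic exponents $3/2$
and $9/4$, that is, an $Sp_1$. The same holds for $x=0$.

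The type $C_{p,q}$ is the transversal union of an $A_{p-3}$ and an
$A_{q-3}$. So the five positions of $h_2$ relative to $xy$ give the last
five rows of Table 2. This completes the proof of Theorem \ref{main}. \qed

\subsection{Tables of configurations}\label{tables}
In Table 1, the words admissible with $\Si$ are the listed ones and all
those obtained from them by move (1) of Proposition \ref{perturb}. The
third column gives their number. Stars mark the curves of \S5. Oka and Pho
write $B_{3,3}$ for $D_4$.

\begin{center}\footnotesize
Table 1. Non-tame configurations with simple singularities\par\smallskip
\begin{tabular}{|l|l|r|p{5.2cm}|}\hline
$\Si$&inner words&&rows of \cite{OP}\\ \hline
$A_1$&$EEE^\star,\ E4,\ 6$&19&1, 25, 43, 54, 61, 68, 72, 94, 96, 98, 100,
101, 108, 115, 126, 133, 135, 137, 144\\
$A_2$&$EE2^\star,\ E4^\star,\ 6^\star$&18&2, 26, 44, 55, 62, 69, 73, 95,
97, 99, 102, 109, 116, 127, 134, 136, 138, 145\\ \hline
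$A_3$&$EE11^\star,\ E31^\star,\ 33^\star,\ 51^\star$&12&3, 27, 45, 56, 63,
70, 74, 103, 110, 117, 128, 139\\
$2A_1$&$EE11,\ E31,\ 33,\ 51$&12&9, 33, 49, 58, 65, 71, 80, 105, 112, 119,
130, 141\\
$A_2+A_1$&$E31^\star,\ 51^\star$&10&10, 34, 50, 59, 66, 81, 106, 113, 120,
142\\
$A_4$&$E211^\star,\ 321^\star,\ 411^\star$&8&4, 28, 46, 57, 64, 75, 104,
118\\
$2A_2$&$E211^\star$&5&15, 37, 52, 60, 67\\ \hline
$A_3+A_1$&$E1111,\ 3111$&4&11, 35, 51, 82\\
$3A_1$&$E1111,\ 3111$&4&19, 40, 53, 87\\
$A_5$&$E1111^\star$&3&5, 29, 47\\
$A_4+A_1$&$3111^\star$&3&12, 36, 83\\
$A_2+2A_1$&$3111$&3&20, 41, 88\\
$D_5$&$3111^\star$&3&7, 31, 78\\
$D_4$&$3111$&3&6, 30, 77\\
$E_6$&$21111^\star$&2&8, 32\\
$2A_2+A_1$&$21111$&2&22, 42\\
$3A_2$&$111111^\star$&1&23\\ \hline
$A_5+A_1$&$111111$&1&13\\
$A_3+2A_1$&$111111$&1&21\\
$4A_1$&$111111$&1&24\\ \hline
\end{tabular}
\end{center}

\medskip
In Table 2, each entry describes the singular points other than $Q$.

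\begin{center}\footnotesize
Table 2. Configurations with a non-simple point $Q$\par\smallskip
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|l|l|l|}\hline
$(a,b)$&$Q$&tame&non-tame&rows of \cite{OP}\\ \hline
$(0,0)$&$B_{3,6}$&$111,\ 21,\ 3,\ E1$&$[111;A_1],\ [111;A_2]$&90, 91\\
$(0,1)$&$C_{3,7}$&$111,\ 21,\ 3,\ E1$&$[111;A_1]$&92\\
$(0,2)$&$C_{3,8}$&$111$&&\\
$(0,3)$&$C_{3,9}$&$111$&&\\
$(1,0)$&$C_{3,9}^\natural$&$11,\ 2,\ E$&$[11;A_1],\ [11;A_2]$&122, 123\\
$(2,0)$&$C_{3,12}$&$1$&&\\
$(3,0)$&$C_{3,15}$&$\emptyset$&&\\
$(1,1)$&$B_{3,8}$&$11,\ 2,\ E$&$[11;A_1]$&124\\
$(2,2)$&$B_{3,10}$&$1$&&\\ \hline
&$C_{6,6}$&$11$&&\\
&$B_{4,6}$&$11$&&\\
&$C_{6,9}$&$1$&&\\
&$Sp_1$&$1$&&\\
&$C_{9,9}$&$\emptyset$&&\\ \hline
\end{tabular}
\end{center}

\end{document}
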